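# Geometric control does not imply stabilization for wave equations with a smooth nonlinearity $f(x,u)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joly and Laurent proved that a semilinear wave equation, damped on a set satisfying the geometric control condition, is a gradient system if its nonlinearity $f(x,u)$ is analytic in $u$. We show that "analytic" cannot be replaced by "$C^\infty$". In every dimension $d\ge2$ we construct a smooth, strictly increasing, globally Lipschitz nonlinearity and a nonstationary periodic solution that is motionless on the damping region. That region satisfies the geometric control condition and can fill all but an arbitrarily small volume. We also obtain a nonlinear counterexample to unique continuation across timelike surfaces, and an undamped periodic orbit for a structural acoustic system.

## 1. Introduction

Let $d\ge2$. Let $X$ be the flat torus $\mathbb R^d/\mathbb Z^d$, or a smooth bounded domain in $\mathbb R^d$ with Dirichlet or Neumann conditions. Write $\Box=\partial_t^2-\Delta$ and consider
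$$\Box u+\gamma(x)u_t+f(x,u)=0,\qquad \gamma\ge0. \tag{1}$$
An open set $\omega$ satisfies the *geometric control condition* (GCC) if, for some $T$, every generalized ray of length $T$ meets $\omega$. For the linear equation, GCC for the damping region is the sharp condition for exponential decay [3, 17].

Whether GCC also suffices for nonlinear equations depends on the following unique continuation property, which makes the energy a strict Lyapunov function.

> **(UC)** Every bounded global solution with $u_t=0$ on $\mathbb R\times\omega$ is stationary.

### Previous results

* Under convexity or multiplier conditions stronger than GCC, Carleman estimates give (UC) without analyticity. This underlies the stabilization theorems of Zuazua [21] and Dehman–Lebeau–Zuazua [6], and the attractor theorems of Chueshov–Lasiecka–Toundykov [5] and Bucci–Toundykov [4].
* Under GCC alone, Joly and Laurent [10] proved stabilization for analytic, and for generic, subcritical defocusing nonlinearities. Their Theorem 1.4 says that (1) is gradient and has a compact global attractor if $f(x,u)$ is subcritical, dissipative, smooth in $x$ and analytic in $u$. Laurent and Loyola [12] obtained unique continuation in finite time, again for analytic nonlinearities.
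* For linear equations with a smooth *time-dependent* potential, unique continuation can fail locally (Alinhac–Baouendi [1]) and even under GCC (Liao–Lü–Zhang [14]). These examples do not decide (UC), since (1) is autonomous and its potential $f_u(x,u(t,x))$ is dictated by the solution.
* Métivier [15] disproved the nonlinear Holmgren theorem, but his operators are not wave operators; see [13, §2.1].

### New results

A *box* is a product of nondegenerate compact intervals, each of length less than $1$ in the case of the torus. The functions in the following theorems are real and scalar.

**Theorem 1.** *Let $K\subset X$ be a finite union of pairwise disjoint boxes. There are $f\in C^\infty(\overline X\times\mathbb R)$ and a constant $a_0$ with*
$$f(x,0)=0,\qquad \partial_sf\ge1,\qquad f(x,s)=a_0s\ \text{ for large }|s|, \tag{2}$$
*and a time-periodic $u\in C^\infty(\mathbb R\times\overline X)$ satisfying the boundary condition, such that*
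$$\Box u+f(x,u)=0,\qquad u_t=0\ \text{ on }\mathbb R\times K,\qquad u_t\not\equiv0 .$$

**Theorem 2.** *Let $X$ be the torus, or a suitable arbitrarily $C^1$-small smooth perturbation of any given smooth bounded domain. Then $K$ in Theorem 1 can be chosen so that its interior satisfies GCC and $X\setminus K$ has arbitrarily small measure.*

For this $f$ and any bounded $\gamma\ge0$ vanishing outside $K$, equation (1) has a nonstationary periodic solution. By (2), the only equilibrium is $0$ and the energy is positive definite, so the unstable set of $0$ is $\{0\}$. Hence, **under GCC, unique continuation, decay of the energy, the gradient structure, and the description of the attractor as the unstable set of the equilibria can all fail**. In particular, [10, Theorem 1.4] is false for $C^\infty$ nonlinearities.

Locally, uniqueness already fails for a quadratic equation with time-independent coefficients.

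**Theorem 3.** *For every box $Q\subset\mathbb R^d$ there are a box $B$ containing $Q$ in its interior, a constant $m>0$, functions $H,g\in C_c^\infty(\operatorname{int}B)$, and a smooth time-periodic solution of*
$$\Box u+mu+H(x)u^2=g(x)\quad\text{on }\mathbb R\times B \tag{3}$$
*with $u=0$ on $\mathbb R\times Q$ and $u_t\not\equiv0$.*

Thus $u$ and a suitable time translate are distinct solutions that agree on $\mathbb R\times Q$. For linear equations with time-independent coefficients, Tataru's theorem [19] excludes this. Section 6 gives a counterexample for the wave/plate system of [4].

**Scope.** Our nonlinearity depends on $x$, as in [10, Theorem 1.4]. We do not settle the case of a smooth $f$ independent of $x$. Nor do we disprove the existence of attractors: it is their structure that fails.

### Method

We send high-frequency beams along the faces of a box. Their intensity contains terms $e^{in(\sigma(x)\pm t)}$, where $\sigma$ is a rapid spatial phase. A static coefficient $h_n(x)e^{in\sigma}$ in front of $u^2$ converts these terms into a prescribed source proportional to $h_n(x)\cos nt$. We use this source to cancel, in a thin shell, the wave that would enter the box. The beams leave a much smaller error, which is cancelled in a thinner shell further in, and so on.

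The coefficient is modelled on quasi-phase matching in nonlinear optics [2], and the expansions on multiphase geometric optics [9]. The iteration follows ideas of Nash [16] and Källén [11]. Cascades of beams are classical in linear nonuniqueness [1]. Disjoint convex obstacles in a partly concave domain also appear in [14].

## 2. Shielding a box

Fix $c_1,\dots,c_d,b>0$ and put
$$Q_r=\prod_{l=1}^d[-c_l-br,\ c_l+br],\qquad B=Q_5,\qquad \mathbb T=\mathbb R/2\pi\mathbb Z .$$
Let $\Pi v$ denote $v$ minus its time average. Let $\mathcal E$ be the space of real smooth functions on $\mathbb T\times B$ that are even in $t$ and have zero time average. For $u\in\mathcal E$, real $H\in C^\infty(B)$ and $m\in\mathbb R$, set
$$P(u,H)=(\Box+m)u+H\,\Pi(u^2).$$

**Proposition 4.** *Given positive numbers $(M_a)_{a\ge0}$, there are $N$ and $\lambda_0$ with the following property. Let $\lambda\ge\lambda_0$ be an integer, let $|m|\le\lambda$, and let $E=E_*(x)\cos t$ be real and smooth with*
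$$E_*=0\text{ on }Q_1,\qquad \|E_*\|_{C^a(B)}\le M_a\quad\text{for all }a. \tag{4}$$
*If $\|E\|_\infty\le\lambda^{-N}$, there are $u\in\mathcal E$ and a real smooth $H$ supported in $Q_2$ such that*
$$P(u,H)=E,\qquad u=0\text{ on }\mathbb T\times Q_0,\qquad \|u\|_{C^2}+\|H\|_{C^2}\le\tfrac14 .$$

We use two linear tools. The first is Seeley's extension operator [18], applied in one or in all of the variables $x_l$. It extends functions from $B$ with support in a fixed bounded set, and it is bounded on every $C^a$.

The second is a right inverse of $\Box+m$, obtained by Hähner's device [7]. Fix a cube $(-\pi\rho,\pi\rho)^d$ containing the supports of the extensions. On it, expand a function in the Riesz basis
$$e^{int+i\xi_z\cdot x},\qquad \xi_z=\rho^{-1}\big(z+(\tfrac12+i)e_1\big),\qquad n\in\mathbb Z,\ z\in\mathbb Z^d .$$
Let $G$ divide each coefficient by $\xi_z\cdot\xi_z+m-n^2$. The imaginary part of this number is $(2z_1+1)/\rho^2$. Therefore $(\Box+m)G=I$, and $G$ has $L^2$ norm at most $C_G=e^{2\pi}\rho^2$ for every real $m$. It preserves time frequencies. On smooth functions compactly supported in the cube, it commutes with derivatives.

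Fix $\eta_0\in(0,\frac14]$ with $16C_G\eta_0^2\le1$. Say that $(u,H)$, with $u\in\mathcal E$ and $H$ real and smooth, has *type* $(\lambda,N,r)$ if:

* $u$ and $H$ vanish for $x\in Q_r$, and $\operatorname{supp}H\subset Q_{2-r}$;
* $\|u\|_{C^N}+\|H\|_{C^N}\le\lambda^N$ and $\|P(u,H)-E\|_\infty\le\lambda^{-N}$.

**Proposition 5.** *For each $k\ge2$ there are integers $N_k,\beta_k\ge2$, and for each $N'\ge1$ a threshold $\lambda(k,N')$, with the following property. Let $\lambda\ge\lambda(k,N')$ be an integer, $|m|\le\lambda$ and $r\in[\frac12,1]$, and assume (4). If $(u,H)$ has type $(\lambda,N_k,r)$ and $\|u\|_\infty+\|H\|_\infty\le\eta_0$, there is $(u',H')$ of type $(\lambda^{\beta_k},N',r-1/\lambda)$ with*
$$\|u'-u\|_{C^k}+\|H'-H\|_{C^k}\le1/\lambda .$$

*Proof of Proposition 4.* Put $L_k=\max\{\lambda(k,N_k),\lambda(k,N_{k+1})\}$, $N=N_2$ and $\lambda_0=\max\{L_2,2/\eta_0\}$. The pair $(0,0)$ has type $(\lambda,N_2,1)$.

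Suppose we have a pair of type $(\lambda_j,N_k,r_j)$ with $\lambda_j\ge L_k$. If $\lambda_j^{\beta_k}\ge L_{k+1}$, apply Proposition 5 with $N'=N_{k+1}$ and increase $k$ by one. Otherwise apply it with $N'=N_k$.

Since $\lambda_{j+1}\ge\lambda_j^2$, we have $\sum1/\lambda_j\le2/\lambda\le\eta_0$. So the smallness condition and the bound $r_j\ge\frac12$ persist. Also $k\to\infty$, because $\lambda_j\to\infty$. The pairs therefore converge in every $C^k$, and the limit has the required properties. ∎

## 3. Proof of Proposition 5

Fix $k$ and $N'$. Constants may depend on $k$, $N'$, $(M_a)$ and the boxes, but not on $\lambda,m,r,E,u,H$. We take $\lambda$ large throughout. Set
$$\ell=\lambda^2,\qquad \nu=\ell^{2d+4},\qquad \Lambda=\nu^{3k+9},\qquad \varepsilon=\Lambda^{-k-1},$$
and $r_0=r-1/\ell$, $r_1=r-2/\ell$, $r_2=r-3/\ell$. Define $\beta_k$ by $\lambda^{\beta_k}=\Lambda^2$. Choose $N=N_k\ge2k+2$ so that $\ell^{3-N/4}\le\varepsilon^3$. Neither $\beta_k$ nor $N_k$ depends on $N'$ or $\lambda$.

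### 3.1. Smoothing

Extend $u$ and $H$, and convolve them in $x$ with $\ell^d\varrho(\ell x)$. Here $\varrho\in C_c^\infty((-b,b)^d)$ is real, with integral $1$ and vanishing moments of orders $1,\dots,N$. Then multiply the $n$-th time Fourier coefficient by $\vartheta(n/\ell)$, where $\vartheta\in C_c^\infty(-1,1)$ is an even cutoff equal to $1$ near $0$.

The resulting $u_0,H_0$ vanish on $Q_{r_0}$, and $\operatorname{supp}H_0\subset Q_{2-r_0}$. The usual smoothing estimates give
$$\|u_0-u\|_{C^a}+\|H_0-H\|_{C^a}\le C\ell^{a-N}\lambda^N=C\lambda^{2a-N}\qquad(a\le N), \tag{5}$$
and $\|u_0\|_{C^a}+\|H_0\|_{C^a}\le C_a\ell^a$ for all $a$. In particular $\|u_0\|_\infty,\|H_0\|_\infty\le2\eta_0$, so
$$2C_G\|H_0u_0\|_\infty\le\tfrac12. \tag{6}$$

The residual $R_0=P(u_0,H_0)-E$ vanishes on $Q_{r_0}$ and has time frequencies at most $2\ell$. It satisfies $\|R_0\|_\infty\le C\lambda^{4-N}$ and $\|R_0\|_{C^{2a}}\le C_a\ell^{2a+2}$. By interpolation,
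$$\|R_0\|_{C^a}\le C_a\ell^{a+2-N/4}\quad\text{for all }a. \tag{7}$$

### 3.2. Profiles

Put $\Lambda_1=\Lambda$, $\Lambda_2=\lfloor2^{1/3}\Lambda\rfloor$ and
$$\sigma_1=\nu^2x_2-x_1,\qquad \sigma_2=\nu^2x_1-x_2,\qquad \theta_l^\pm=\Lambda_l(\pm t-x_l)\quad(l=1,2).$$
A *mode* is a triple $\alpha=(n,j,p)\in\mathbb Z\times\mathbb Z^2\times\mathbb Z^4$. Its phase is
$$\phi_\alpha=nt+j_1\sigma_1+j_2\sigma_2+\sum_{l,\pm}p_l^\pm\theta_l^\pm .$$
The mode is *slow* if $j=0$ and $p=0$, and *fast* otherwise.

A *profile* is a finite formal sum $U=\sum U_\alpha(x)e^{i\phi_\alpha}$ with $U_\alpha\in C^\infty(B)$. It represents a function on $\mathbb T\times B$. Products, derivatives and complex conjugates are computed formally. The operator $\Pi$ deletes the modes with $\partial_t\phi_\alpha=0$. Time reversal changes $n$ to $-n$ and exchanges $p_l^+$ with $p_l^-$. These operations agree with the corresponding operations on functions.

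We write $U=O(\delta)$ if all modes of $U$ satisfy $|n|+|j|\le C\nu$ and $|p|\le C$, and
$$\sum_\alpha\|U_\alpha\|_{C^a(B)}\le C_a\,\delta\,\ell^a\quad\text{for every }a .$$
Then $O(\delta)O(\delta')=O(\delta\delta')$. Regarded as slow profiles, $H_0=O(1)$ and $u_0=O(\ell)$, and (7) gives $R_0=O(\varepsilon^3)$.

A profile is *admissible* if:

* it is invariant under conjugation and time reversal;
* every $U_\alpha$ vanishes on $Q_{r_2}$;
* $U_\alpha$ vanishes on the cylinder $Q_{r_2}+\mathbb Re_l$ whenever $(p_l^+,p_l^-)\ne(0,0)$.

Sums and products of admissible profiles are admissible. The linearized operator
$$Lv=(\Box+m)v+2H_0\Pi(u_0v)$$
preserves admissibility and the indices $j,p$. It commutes with conjugation and time reversal, so in the next two lemmas these symmetries are obtained by averaging.

### 3.3. Fast errors

**Lemma 6.** *Let $S=\Pi S=O(\delta)$ be admissible and fast. For every fixed $M$ there is an admissible fast profile $v=\Pi v=O(\delta)$ with $Lv-S=O(\delta\ell^{-M})$. If $p\ne0$ in every mode of $S$, then $v=O(\delta/\Lambda)$.*

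*Proof.* It suffices to treat $M=1$ and repeat the construction on the remainder. For a given mode put $\tau=\partial_t\phi_\alpha$, $\xi=\nabla\phi_\alpha$ and $D=|\xi|^2-\tau^2$. Then
$$\Box(v_\alpha e^{i\phi_\alpha})=e^{i\phi_\alpha}(D-2i\xi\cdot\nabla-\Delta)v_\alpha .$$

*Case 1: $p=0$ and $j\ne0$.* Here $|\xi|\ge\nu^2-1$ and $|\tau|\le C\nu$, so $D\ge|\xi|^2/2$. Take $v_\alpha=S_\alpha/D$. The derivative terms have size at most $C\ell/\nu^2$ relative to $S$.

*Case 2: at least two entries of $p$ are nonzero.* Up to an error of at most $C\Lambda\nu^3$, the number $D$ equals $\Lambda^2$ times
$$4p_1^+p_1^--2\cdot2^{1/3}(p_1^+-p_1^-)(p_2^+-p_2^-)+4\cdot2^{2/3}p_2^+p_2^- .$$
Since $1,2^{1/3},2^{2/3}$ are independent over $\mathbb Q$, this vanishes only when at most one entry of $p$ is nonzero. As $p$ is bounded, $|D|\ge c\Lambda^2$. Take $v_\alpha=S_\alpha/D$. The derivative terms have relative size at most $C\ell/\Lambda$.

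*Case 3: exactly one entry, $p_l^+$ or $p_l^-$, is nonzero.* Now $|\xi_l|\ge\Lambda/2$, and the other components of $\xi$ have size at most $C\nu^3$. Extend $S_\alpha$ in the variable $x_l$ alone and put
$$v_\alpha(x)=\frac{i}{2\xi_l}\int_0^\infty e^{-iDs/(2\xi_l)}S_\alpha(x-se_l)\,ds .$$
Then $(D-2i\xi_l\partial_l)v_\alpha=S_\alpha$. The exponential has modulus one and all derivatives fall on $S_\alpha$, so $\|v_\alpha\|_{C^a}\le C_a\Lambda^{-1}\|S_\alpha\|_{C^a}$. Like $S_\alpha$, the function $v_\alpha$ vanishes on $Q_{r_2}+\mathbb Re_l$. The remaining derivative terms have relative size at most $C\nu^3\ell/\Lambda$.

In all cases $v=O(\delta\nu^{-4})$, so $mv+2H_0\Pi(u_0v)=O(\ell\delta\nu^{-4})$. Every remainder is therefore $O(\delta/\ell)$. ∎

### 3.4. Slow errors

The next lemma moves a slow error into the shell $Q_{r_0}\setminus Q_{r_1}$, where $u_0$ vanishes. Let $\Pi_\nu$ be the projection onto time frequencies $1\le|n|\le\nu$.

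**Lemma 7.** *Let $S=\Pi S=O(\delta)$ be admissible and slow, and vanish on $Q_{r_1}$. There are admissible slow profiles $v=\Pi v$ and $Z=\Pi_\nu Z$ such that*
$$S+Lv=Z+O(\delta/\ell).$$
*Both are $O(\nu\delta)$ and vanish on $Q_{r_1}$, and $Z$ also vanishes outside $Q_{r_0}$.*

*Proof.* Let $\tilde S$ be the extension of $S$. By (6), the equation
$$y=-G\big(\Pi_\nu\tilde S+2H_0\Pi_\nu(u_0y)\big)$$
has a solution in $\Pi_\nu L^2(\mathbb T\times B)$. Its finitely many Fourier coefficients solve an elliptic system, so they are smooth in the interior of $B$. Since $H_0$ is compactly supported there, the equation then shows that $y$ is smooth on $B$.

Differentiate the equation $a$ times in $x$, commuting the derivatives with $G$. The term in which all derivatives fall on $y$ is absorbed by (6). Induction on $a$ gives $\|\partial_x^ay\|_{L^2}\le C_a\delta\ell^a$. By the Sobolev and Cauchy–Schwarz inequalities,
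$$y=O(\nu^{1/2}\ell^d\delta)=O(\nu\ell^{-2}\delta).$$
After averaging, $y$ is real and even in $t$, and on $B$ it satisfies
$$(\Box+m)y+2H_0\Pi_\nu(u_0y)=-\Pi_\nu S .$$

Choose a cutoff $\zeta(x)=O(1)$ equal to $0$ on $Q_{r_1}$ and to $1$ outside $Q_{r_0}$. Since $\zeta H_0=H_0$, we get $S+L(\zeta y)=Z+S'$, where
$$Z=(1-\zeta)\Pi_\nu S-[\Delta,\zeta]y,\qquad S'=(\Pi-\Pi_\nu)(S+2H_0u_0y).$$
Both terms are $O(\nu\delta)$ and vanish on $Q_{r_1}$, and $Z$ vanishes outside $Q_{r_0}$.

Put $y'=\sum_{|n|>\nu}n^{-2}S'_ne^{int}$. Then $y'=O(\delta/\nu)$ and $\partial_t^2y'=-S'$, so $S'+Ly'=O(\ell^2\delta/\nu)$. Take $v=\zeta y+y'$. ∎

### 3.5. The beams

For $l=1,2$ choose a cutoff $\chi_l=O(1)$, independent of $x_l$, equal to $0$ on $Q_{r_2}+\mathbb Re_l$ and to $1$ outside $Q_{r_1}+\mathbb Re_l$. The two cylinders $Q_{r_1}+\mathbb Re_l$ intersect in $Q_{r_1}$, so $\chi_1^2+\chi_2^2\ge1$ outside $Q_{r_1}$. Define
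$$A(\sigma)=\sum_{n=0}^{2\nu}e^{in\sigma},\qquad W=\sum_{l,\pm}\chi_l(x)\operatorname{Re}\big[A(\sigma_l\pm t)e^{i\theta_l^\pm}\big].$$
Then $W=\Pi W=O(\nu)$ is admissible.

Up to sign, the phases of $W$ are $(\Lambda_l+n)(\pm t-x_l)+n\nu^2x_{3-l}$. For these, $D=n^2\nu^4\le4\nu^6$. Since $\partial_l\chi_l=0$, it follows that $LW=O(\nu^7)$. Lemma 6 gives an admissible fast profile $W'=\Pi W'$ with
$$W'=O(\nu^7/\Lambda),\qquad L(W+W')=O(\varepsilon). \tag{8}$$

The part of $W^2$ with $p=0$ is
$$\frac12\sum_{l,\pm}\chi_l^2\sum_{|n|\le2\nu}(2\nu+1-|n|)\,e^{in(\sigma_l\pm t)} .$$
This formula has two consequences. First, the slow part of $W^2$ is independent of time:
$$(\Pi W^2)_{\rm slow}=0. \tag{9}$$
Second, let $Z=\sum Z_ne^{int}$ be as in Lemma 7, so that $Z_n=Z_{-n}$ is real. Define the time-independent admissible profile
$$h[Z]=-\sum_{l=1}^2\ \sum_{1\le|n|\le\nu}\frac{Z_n(x)\,e^{in\sigma_l}}{\varepsilon^2(2\nu+1-|n|)(\chi_1^2+\chi_2^2)},$$
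with coefficients equal to zero on $Q_{r_1}$. Then
$$\big(\varepsilon^2h[Z]\,\Pi W^2\big)_{\rm slow}=-Z,\qquad\text{and}\qquad Z=O(\nu\varepsilon^2\delta)\ \Longrightarrow\ h[Z]=O(\delta). \tag{10}$$

### 3.6. Removing the error to all orders

Put $\delta_0=\nu^8/\Lambda$, so that $\delta_0\le1/\nu$. Consider pairs of admissible profiles $(w,h)$ such that:

* $w=\Pi w$ and $w-\varepsilon W=O(\varepsilon\nu^7/\Lambda)$;
* $h=O(\delta_0)$ has only modes with $n=0$ and $p=0$, and its coefficients vanish on $Q_{r_1}$ and outside $Q_{r_0}$.

Since $hu_0=0$, the residual of such a pair is
$$R:=P(u_0+w,H_0+h)-E=R_0+Lw+(H_0+h)\Pi(w^2).$$
It is admissible and satisfies $R=\Pi R$. Say that the pair has *accuracy* $\delta$ if
$$R_{\rm fast}=O(\varepsilon^{3/2}\delta),\qquad R_{\rm slow}=O(\varepsilon^2\delta),\qquad R_{\rm slow}=0\text{ on }Q_{r_1}.$$

**The pair $w=\varepsilon(W+W')$, $h=0$ has accuracy $\delta_0$.** We have $R_0=O(\varepsilon^3)$. By (8), $Lw$ is fast and $O(\varepsilon^2)$. The term $H_0\Pi(w^2)$ is $O(\varepsilon^2\nu^2)$, and by (9) its slow part is $O(\varepsilon^2\nu^8/\Lambda)$. These bounds suffice because $\varepsilon\le\Lambda^{-3}$. Finally, $R_0$ and $H_0$ vanish on $Q_{r_1}$.

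**A pair of accuracy $\delta\le\delta_0$ can be improved to accuracy $\delta/\ell$.** Lemmas 6 and 7 give a fast $v_f=O(\varepsilon^{3/2}\delta)$ and slow $v_s,Z=O(\nu\varepsilon^2\delta)$ with
$$R_{\rm fast}+Lv_f=O(\varepsilon^{3/2}\delta/\ell),\qquad R_{\rm slow}+Lv_s=Z+O(\varepsilon^2\delta/\ell).$$
Put $v=v_f+v_s=O(\varepsilon^{3/2}\delta)$ and $\dot h=h[Z]=O(\delta)$. The pair $(w+v,h+\dot h)$ satisfies the two conditions listed above. Its residual is
$$R+Lv+\varepsilon^2\dot h\,\Pi W^2+\dot h\,\Pi(w^2-\varepsilon^2W^2)+(H_0+h+\dot h)\Pi(2wv+v^2).$$
We estimate the last three terms.

* By (10), the slow part of $\varepsilon^2\dot h\,\Pi W^2$ cancels $Z$. Its fast part is $O(\varepsilon^2\nu^2\delta)$, hence $O(\varepsilon^{3/2}\delta/\ell)$.
* The next term is $O(\varepsilon^2\delta\,\delta_0)$, hence $O(\varepsilon^2\delta/\ell)$.
* The last term is $O(\varepsilon^{5/2}\nu\delta)$, hence $O(\varepsilon^2\delta/\ell)$.

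The coefficients of these three terms vanish on $Q_{r_1}$, as do those of $R_{\rm slow}+Lv_s$. So the new pair has accuracy $\delta/\ell$.

### 3.7. Conclusion

After a number of improvements depending only on $d$, $k$ and $N'$, we reach $R=O(\Lambda^{-2N'-1})$. Let $u'$ and $H'$ be the functions represented by $u_0+w$ and $H_0+h$. Then $u'\in\mathcal E$, and $H'$ is real and independent of $t$. The support conditions hold with $r-1/\lambda$ in place of $r$, since $3/\ell\le1/\lambda$.

Differentiating a phase costs at most $C\Lambda$ in $w$ and $C\nu^3$ in $h$. Hence, as functions,
$$\|w\|_{C^a}\le C_a\varepsilon\nu\Lambda^a,\qquad \|h\|_{C^a}\le C_a\nu^{8+3a}/\Lambda .$$
For $a=k$ both bounds are at most $C/\nu$. With (5), this gives $\|u'-u\|_{C^k}+\|H'-H\|_{C^k}\le1/\lambda$. Moreover, for large $\lambda$,
$$\|u'\|_{C^{N'}}+\|H'\|_{C^{N'}}\le C\Lambda^{N'}\le\Lambda^{2N'},\qquad \|P(u',H')-E\|_\infty\le\Lambda^{-2N'} .$$
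Since $\Lambda^2=\lambda^{\beta_k}$, Proposition 5 is proved. ∎

**Remark 8.** Suppose $d=3$ and $E$ is even in $x_3$. No phase involves $x_3$. We may therefore choose all cutoffs even in $x_3$, and take even parts after smoothing and after each linear solution. The pair $(u,H)$ in Proposition 4 is then even in $x_3$.

## 4. Proofs of Theorems 3 and 1

### The local solution

Translate so that $Q=Q_0$, with any $b>0$. For a large integer $\kappa$, put $m=\lambda=1+\kappa^2$ and
$$Y(x)=\sum_{l=1}^d\sum_\pm\exp\big(\kappa(\pm x_l-c_l-4b)\big).$$
Then $(\Box+m)(Y\cos t)=0$, and $Y\ge1$ outside $\operatorname{int}Q_4$.

Fix a cutoff $\zeta$ equal to $0$ on $Q_2$ and to $1$ outside $Q_3$. The function $E_*=[\Delta,\zeta]Y$ vanishes on $Q_2$ and satisfies $\|E_*\|_{C^a}\le C_a\kappa^{a+2}e^{-b\kappa}$. So (4) holds with constants independent of $\kappa$, and Proposition 4 applies when $\kappa$ is large. Call the resulting pair $(v,H)$, and put
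$$u_*=\zeta Y\cos t+v,\qquad g=H\,(I-\Pi)(v^2).$$
Since $\zeta H=0$, the function $u_*$ solves (3). It vanishes on $\mathbb T\times Q_0$.

By Whitney's theorem on even functions [20], $u_*=U_*(\cos t,x)$ with $U_*(y,x)$ smooth. As $v_t$ vanishes at $t=0$ and $t=\pi$, we have $|v_t|\le\frac\pi2\|v_{tt}\|_\infty|\sin t|$. Hence
$$\partial_yU_*\ge1-\pi/8>0\qquad\text{for }|y|\le1,\ x\in Q_5\setminus\operatorname{int}Q_4. \tag{11}$$
In particular $\partial_tu_*\not\equiv0$. This proves Theorem 3. ∎

### The global solution

Regard each box of $K$ as a $Q_0$. Choose $b$ so small that the corresponding boxes $Q_5$ are disjoint and contained in $X$.

**Step 1: a background wave.** We choose $\psi\in C^\infty(\overline X)$ that vanishes on the boxes $Q_4$ and is positive elsewhere in $X$. Near each $Q_4$, take
$$\psi=\sum_{l,\pm}\theta(\pm x_l-c_l-4b),\qquad \theta(s)=e^{-1/s}\mathbf 1_{s>0}.$$
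This function is convex near $Q_4$. Near $\partial X$, take $\psi=1$ in the Neumann case and the first eigenfunction in the Dirichlet case. Then $\Delta\psi\ge-C\psi$ on $X$.

After dilating space and time by a large factor, we may assume $\Delta\psi\ge-\psi/4$. Undoing the dilation multiplies $f$ by a large constant, so it suffices to obtain $\partial_sf\ge\frac14$.

**Step 2: gluing.** For each box, take the solution $u_*$ above and a cutoff $\eta\in C_c^\infty(\operatorname{int}Q_5)$ equal to $1$ on an open set $O\supset Q_4$. For a large constant $M$, put
$$\bar u=M\psi\cos t+\sum_{\rm boxes}\eta\,u_* .$$
This function is nonstationary, satisfies the boundary condition, and vanishes on $\mathbb T\times K$. By Whitney's theorem, $\bar u=U(\cos t,x)$ and $-\Box\bar u=F(\cos t,x)$ with $U,F$ smooth. We claim that
$$\partial_yU>0,\qquad \partial_yF>\tfrac12\partial_yU\qquad\text{for }|y|\le1,\ x\in Q_5\setminus\operatorname{int}Q_4. \tag{12}$$

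On $O\setminus\operatorname{int}Q_4$ we have $U=U_*+M\psi y$ and $F=mU_*+M(\psi+\Delta\psi)y$, so (12) follows from (11). On the compact set $Q_5\setminus O$, the function $\psi$ has a positive lower bound. There $|\partial_yU-M\psi|\le C$ and $\partial_yF\ge\frac34M\psi-C$, with $C$ independent of $M$. So (12) holds for large $M$.

**Step 3: the nonlinearity.** Let $\Sigma=\{(x,\bar u(t,x)):x\in\overline X,\ t\in\mathbb T\}$. This set is compact, and its fibres over $\overline X$ are intervals. Near each fibre there is a smooth $f_1(x,s)$ with $f_1(x,\bar u)=-\Box\bar u$ and $\partial_sf_1>\frac12$:

* Over $\operatorname{int}Q_4$, take $f_1=ms+H(x)s^2-g(x)$. On $\Sigma$ its $s$-derivative is $m+2Hv>\frac12$.
* Over $Q_5\setminus\operatorname{int}Q_4$, use (12) to invert $s=U(y,x)$, and take $f_1=F(y,x)$.
* Outside the boxes $Q_5$, take $f_1=(1+\Delta\psi/\psi)s$. The coefficient is constant near $\partial X$.

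A partition of unity in $x$ gives a single such $f_1$ on a neighbourhood of $\Sigma$. Let $0\le\vartheta\le1$ be a cutoff compactly supported in this neighbourhood and equal to $1$ near $\Sigma$. Define $f_2$ on $\overline X\times\mathbb R$ by
$$\partial_sf_2=1+\vartheta\,(\partial_sf_1-1),\qquad f_2(x,\bar u(0,x))=f_1(x,\bar u(0,x)).$$
Then $f_2=f_1$ on $\Sigma$, $\partial_sf_2\ge\frac12$, and $f_2-s$ is bounded.

**Step 4: normalization.** Minimizing a coercive convex functional gives a solution $\varphi$ of $-\Delta\varphi+f_2(x,\varphi)=0$ with the given boundary condition. It is smooth by elliptic regularity. Put
$$u=\bar u-\varphi,\qquad f_3(x,s)=f_2(x,\varphi+s)-f_2(x,\varphi).$$
Then $\Box u+f_3(x,u)=0$, $f_3(x,0)=0$, and $f_3-s$ is bounded.

Finally set $f=s+(f_3-s)\vartheta_1(s/s_0)$, where $0\le\vartheta_1\le1$ is a compactly supported cutoff equal to $1$ on $[-1,1]$. For large $s_0$, we have $f=f_3$ on the range of $u$ and $\partial_sf\ge\frac12-C/s_0\ge\frac14$. This proves Theorem 1. ∎

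## 5. Proof of Theorem 2

**Lemma 9.** *For every $\delta\in(0,1)$ there is a locally finite, $\mathbb Z^d$-periodic family of disjoint boxes of diameter at most $\delta$ such that every segment of length $2\delta$ meets the interior of one of them.*

*Proof.* Call a unit direction $\xi$ *$l$-steep* if $|\xi_l|\ge d^{-1/2}$. Every direction is $l$-steep for some $l$.

We first block the $d$-steep directions. Let $1/(2s)$ be a positive integer and put $s'=s/(2^{d+3}\sqrt d)$. For $z\in\mathbb Z^d$, let $c(z)\in\{0,\dots,2^{d-1}-1\}$ encode the parities of $z_1,\dots,z_{d-1}$. The boxes
$$\prod_{l<d}\big[sz_l-\tfrac34s,\ sz_l+\tfrac34s\big]\times\big[sz_d+2c(z)s',\ sz_d+(2c(z)+1)s'\big]$$
are disjoint and have diameter at most $2\sqrt d\,s$. A $d$-steep segment of length $2\sqrt d\,s$ crosses a whole slab $sz_d\le x_d\le sz_d+2^ds'$, and travels at most $s/8$ inside it. Since $\frac12+\frac18<\frac34$, it meets the interior of a box. The same construction works for each $l$.

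Now suppose a family $\mathcal F$ has the required properties for the directions that are $l'$-steep for some $l'<l$. Take $\delta'>0$ with $10\delta'$ smaller than both $\delta$ and the distances between the boxes of $\mathcal F$. The closed $3\delta'$-neighbourhoods of these boxes are disjoint and have diameter less than $2\delta$. Every segment of length $2\delta$ therefore contains a subsegment of length $\delta'$ at distance more than $2\delta'$ from $\mathcal F$.

Take the family for the $l$-steep directions with $2\sqrt d\,s\le\delta'$, and add to $\mathcal F$ those of its boxes that meet no box of $\mathcal F$. This completes the induction. ∎

Lemma 9 gives GCC on the torus.

For a domain $X=\{\rho<0\}$, we use two standard facts about generalized rays [8, §24.3]. The rays of a given length form a compact set under uniform convergence. A ray that stays in $\partial X$ is a geodesic of $\partial X$ with no diffractive point, that is, $\rho''(\dot x,\dot x)\ge0$ along it.

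Suppose that

> **(E)** for some $T$, no ray of length $T$ is contained in $\partial X$.

By compactness there is $\delta\in(0,T/4)$ such that every ray of length $T$ reaches distance more than $5\delta$ from $\partial X$. It then contains a straight segment of length $2\delta$ at distance more than $3\delta$ from $\partial X$. The boxes of Lemma 9 lying in $X$ at distance at least $2\delta$ from $\partial X$ therefore give GCC.

To obtain (E), we corrugate the boundary. Take a defining function $\rho$ equal to $1$ near infinity, and replace it by
$$\rho_\eta=\rho+J\eta^2\sum_{l=1}^d2^l\cos(x_l/\eta). \tag{13}$$
For $y\in\mathbb R^d$ and $|\xi|=1$, the trigonometric sum
$$s\mapsto\sum_l2^l\xi_l^2\cos(y_l+s\xi_l)$$
has mean zero. It is not identically zero, because among the terms with the same nonzero $|\xi_l|$ the largest weight exceeds the sum of the others. So it is positive for some $s\ge0$. By compactness there are $s_1,c>0$ such that its maximum on $[0,s_1]$ exceeds $c$ for all $y,\xi$. Fix $J$ with $Jc>2\sup\|\rho''\|$.

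As $\eta\to0$, the functions $\rho_\eta$ converge to $\rho$ in $C^1$ and stay bounded in $C^2$. Geodesics of $\{\rho_\eta=0\}$ thus have uniformly bounded acceleration. For $0\le s\le s_1$ they satisfy
$$|\dot x(\eta s)-\dot x(0)|\le C\eta,\qquad \big|x(\eta s)/\eta-x(0)/\eta-s\dot x(0)\big|\le C\eta .$$
Since
$$\rho_\eta''(\dot x,\dot x)=\rho''(\dot x,\dot x)-J\sum_l2^l\dot x_l^2\cos(x_l/\eta),$$
for small $\eta$ every such geodesic has a diffractive point within time $\eta s_1$. Hence $\{\rho_\eta<0\}$ satisfies (E).

Finally, adding finitely many small disjoint boxes makes the measure of $X\setminus K$ arbitrarily small and preserves GCC. ∎

## 6. The structural acoustic system

Bucci and Toundykov [4] study a chamber $X\subset\mathbb R^3$ with a flat elastic wall $\Gamma_0$. Allowing the acoustic source to depend on $x$, their system is
$$\begin{cases}
z_{tt}-\Delta z+\gamma(x)g_1(z_t)+f(x,z)=0&\text{in }X,\\
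\partial_nz=a_1w_t\ \text{ on }\Gamma_0,\qquad \partial_nz=0&\text{on }\partial X\setminus\Gamma_0,\\
w_{tt}+\Delta^2w+g_2(w_t)+a_2z_t=\mathcal B(w)&\text{on }\Gamma_0.
\end{cases} \tag{14}$$
The plate is hinged, $a_1,a_2>0$, the feedbacks satisfy $g_i(0)=0$, and $\mathcal B$ is Berger's nonlinearity. We take no transversal load, so $\mathcal B(0)=0$.

For $f=f(z)$, and under a convexity and star-shapedness condition on the rigid wall, [4, Theorem 2.5] shows that every trajectory approaches the set of equilibria. For sources $f(x,z)$, GCC does not give this conclusion.

**Corollary 10.** *There are a smooth chamber $X$, a smooth $\gamma\ge0$ and a smooth $f$ satisfying (2) with the following properties. The set $\{\gamma>0\}\subset\overline X$ contains a neighbourhood of $\overline{\Gamma_0}$ and satisfies GCC. For all feedbacks $g_1,g_2$, system (14) has a nonstationary periodic solution.*

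*Proof.* Start with a smooth bounded domain in $\{x_3>0\}$. Let the interior of a flat part of its boundary in $\{x_3=0\}$ contain closed rectangles $D,D'$ with $\overline{\Gamma_0}\subset\operatorname{int}D$ and $D\subset\operatorname{int}D'$. Multiply the corrugation in (13) by a fixed cutoff that vanishes near $D$ and equals $1$ near $\partial X\setminus\operatorname{int}D'$.

Near $D'$, the new boundary is a graph with slope at most $C\eta$ and bounded second derivatives. Its geodesics have horizontal acceleration at most $C\eta$ there, so they leave a fixed neighbourhood of $D'$ in bounded time. The argument of Section 5 then gives (E), and hence interior boxes satisfying GCC.

Add the box $D\times[-c_3,c_3]$. Take $c_3$ and $b$ so small that its $Q_5$ is disjoint from the others and $X\cap Q_5=Q_5\cap\{x_3>0\}$. Carry out Section 4 with Neumann conditions. For the added box, take $u_*$ even in $x_3$, as Remark 8 allows, and take $\psi$ and the gluing cutoff even in $x_3$ as well. Then $\bar u$ satisfies the Neumann condition, and the rest of the proof is unchanged.

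We obtain a nonstationary periodic $u$ with $\partial_nu=0$ and with $u_t=0$ on all the boxes, in particular on $\Gamma_0$. Choose $\gamma$ positive exactly in the interiors of the boxes. Then $(z,w)=(u,0)$ solves (14). ∎

## References

1. S. Alinhac, M. S. Baouendi, *A non uniqueness result for operators of principal type*, Math. Z. 220 (1995).
2. J. A. Armstrong, N. Bloembergen, J. Ducuing, P. S. Pershan, *Interactions between light waves in a nonlinear dielectric*, Phys. Rev. 127 (1962).
3. C. Bardos, G. Lebeau, J. Rauch, *Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary*, SIAM J. Control Optim. 30 (1992).
4. F. Bucci, D. Toundykov, *Finite dimensional attractor for a composite system of wave/plate equations with localised damping*, arXiv:0912.5464.
5. I. Chueshov, I. Lasiecka, D. Toundykov, *Long-term dynamics of semilinear wave equation with nonlinear localized interior damping and a source term of critical exponent*, Discrete Contin. Dyn. Syst. 20 (2008).
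6. B. Dehman, G. Lebeau, E. Zuazua, *Stabilization and control for the subcritical semilinear wave equation*, Ann. Sci. École Norm. Sup. 36 (2003).
7. P. Hähner, *A periodic Faddeev-type solution operator*, J. Differential Equations 128 (1996).
8. L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.
9. J. Hunter, A. Majda, R. Rosales, *Resonantly interacting, weakly nonlinear hyperbolic waves II*, Stud. Appl. Math. 75 (1986).
10. R. Joly, C. Laurent, *Stabilization for the semilinear wave equation with geometric control condition*, Anal. PDE 6 (2013); arXiv:1205.2459.
11. A. Källén, *Isometric embedding of a smooth compact manifold with a metric of low regularity*, Ark. Mat. 16 (1978).
12. C. Laurent, C. Loyola, *Global propagation of analyticity and unique continuation for semilinear waves*, arXiv:2407.02866.
13. C. Laurent, C. Loyola, *Global propagation of analyticity and unique continuation for semilinear conservative PDEs*, arXiv:2602.11240.
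14. Z. Liao, Q. Lü, X. Zhang, *Observability of wave equations with time- and space-dependent potentials: a counterexample under GCC and a positive criterion on the disk*, arXiv:2610.25327.
15. G. Métivier, *Counterexamples to Holmgren's uniqueness for analytic non linear Cauchy problems*, Invent. Math. 112 (1993).
16. J. Nash, *$C^1$ isometric imbeddings*, Ann. of Math. 60 (1954); *The imbedding problem for Riemannian manifolds*, Ann. of Math. 63 (1956).
17. J. Rauch, M. Taylor, *Exponential decay of solutions to hyperbolic equations in bounded domains*, Indiana Univ. Math. J. 24 (1974).
18. R. Seeley, *Extension of $C^\infty$ functions defined in a half space*, Proc. Amer. Math. Soc. 15 (1964).
19. D. Tataru, *Unique continuation for solutions to PDE's; between Hörmander's theorem and Holmgren's theorem*, Comm. Partial Differential Equations 20 (1995).
20. H. Whitney, *Differentiable even functions*, Duke Math. J. 10 (1943).
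21. E. Zuazua, *Exponential decay for the semilinear wave equation with locally distributed damping*, Comm. Partial Differential Equations 15 (1990).
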